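# Matsusaka-type theorems for multiplicities and adjoint divisors

Claude

*Autonomous unpublished manuscript*

## Introduction

This note determines how singular a divisor in an ample class can be, in terms of the two numbers that govern Matsusaka's theorem. Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$, $A$ is an ample divisor on $X$, and

$$\mu=\mu(X,A)=\frac{(K_X+(n+2)A)\cdot A^{n-1}}{A^n}.$$

By Mori's cone theorem $K_X+(n+1)A$ is nef, so $\mu\ge 1$. Knowing $A^n$ and $\mu$ amounts to knowing the two leading coefficients of the Hilbert polynomial of $A$.

In the form given by Kollár and Matsusaka [KM], Matsusaka's theorem says that $mA$ is very ample once $m$ exceeds a function of $n$, $A^n$ and $\mu$. For surfaces, Fernández del Busto [FdB] obtained a bound of order $\mu^2A^2$, and showed by an example of Xiao that it is essentially optimal. In higher dimension the known bounds are much larger. The exponent of $\mu$ is of order $4^n$ in the work of Siu [S1], of order $3^n$ in that of Demailly [D2], and of order $2^n$ in Siu's later paper [S2].

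A basic use of very ampleness is Bézout's inequality: if $A$ is very ample, then $\operatorname{mult}_xD\le D\cdot A^{n-1}$ for every effective divisor $D$. This controls the log canonical thresholds of linear systems, which enter Viehweg's construction of moduli spaces [V] and define Tian's $\alpha$-invariant [T]. Birkar's theorem on thresholds for singular pairs [B] also assumes a very ample polarization.

If $A$ is merely ample, the best general estimate I know of comes from Demailly's very ample divisors $2K_X+mA$ [D2] and the Hodge index inequalities. For $D\equiv A$ it gives $\operatorname{mult}_xD\le C_n\,\mu^{n-1}A^n$. We show that the true exponent is not $n-1$ but a harmonic sum, smaller than $\log n$. Put

$$h_1=0,\qquad h_s=\frac12+\frac13+\dots+\frac1s .$$

The symbol $C_n$ denotes an effectively computable constant depending only on $n$.

**Theorem 1.** *Let $D$ be an effective and nef $\mathbb Q$-divisor on $X$, and let $W\subset X$ be an irreducible subvariety of codimension $s\geq 1$. Then*

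$$\operatorname{mult}_WD\le C_n\,\mu^{h_s}\,(D\cdot A^{n-1}).$$

*For all $n$ and $s$ this is optimal up to the value of $C_n$, already for $D\in|A|$.*

As an application, the doubly exponential dependence on the dimension disappears from Matsusaka's theorem when one adds a single copy of the canonical divisor.

**Theorem 2.** *The divisor $K_X+mA$ is very ample if*

$$m\ge C_n\bigl(\mu^{1+h_{n-1}}A^n\bigr)^{n-1}.$$

The exponent of $\mu$ here is less than $n(1+\log n)$. As far as I know, the best earlier bound for $K_X+mA$ in terms of $A^n$ and $\mu$ is the one that follows from [S2]. Fujita's conjecture predicts that $m\ge n+2$ suffices. Its freeness part is the subject of the recent preprints [H] and [O], which we do not use. Theorem 2 falls short of the very ampleness part, and it does not improve Siu's bound for $mA$ itself.

The proof of Theorem 1 descends from Demailly's self-intersection inequality [D1] and its algebraic version by Ein, Lazarsfeld and Nakamaye [ELN]. As in those papers, we intersect auxiliary divisors attached to the successive multiplicity loci of $D$. In [ELN] these divisors come from differentiating $D$, at a cost proportional to the order of differentiation. We take them instead from the multiplier ideals of small multiples of $D$, with a different multiple in each codimension, so that they all lie in one fixed linear system.

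Theorem 2 then follows the plan of [FdB]: we produce an effective divisor as a difference of ample ones, bound its multiplicities, and apply a vanishing theorem. The note closes with a tower of curve fibrations which shows that Theorem 1 is optimal.

## §1. The multiplicity lemma

We use the following properties of the multiplier ideal $\mathcal J(D)$ of an effective $\mathbb Q$-divisor $D$ on $X$.

* **(a)** If $\operatorname{mult}_xD<1$, then $\mathcal J(D)$ is trivial at $x$ [L, 9.5.13].
* **(b)** If $W$ is irreducible of codimension $s$, and $\operatorname{mult}_WD\ge s+p-1$ for an integer $p\ge1$, then every local section of $\mathcal J(D)$ vanishes to order at least $p$ along $W$ [L, 9.3.2 and 9.3.5].
* **(c)** If $L$ is an integral divisor and $L-D$ is ample, then $H^i(X,\mathcal O_X(K_X+L)\otimes\mathcal J(D))=0$ for $i>0$. This is Nadel's vanishing theorem [L, 9.4.8].

By the theorem of Angehrn and Siu [AS], $K_X+mA$ is free for $m>\binom{n+1}2$. Hence

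$$B=K_X+(n^2+2)A$$

is ample and free. Set

$$H=K_X+(n+2)A+nB,\qquad \nu=2n^3\mu .$$

**Lemma 1.** *Let $D\equiv A$ be an effective $\mathbb Q$-divisor, and let $0<t\le1$ be a real number. Then $\mathcal O_X(H)\otimes\mathcal J(tD)$ is globally generated. Moreover,*

$$H^i\cdot A^{n-i}\le\nu^iA^n\qquad(0\le i\le n).\tag{1}$$

*Proof.* The ideal $\mathcal J(tD)$ does not change when $t$ is increased slightly, so we may take $t$ rational. For $1\le i\le n$ the class

$$H-iB-K_X-tD\equiv(n-i)B+(n+2-t)A$$

is ample. By (c), the sheaf $\mathcal O_X(H)\otimes\mathcal J(tD)$ is $0$-regular with respect to the ample and free divisor $B$. It is therefore globally generated [L, 1.8.5].

Since $\mu\ge1$, we have $B\cdot A^{n-1}=(\mu+n^2-n)A^n\le n^2\mu A^n$. Thus $H\cdot A^{n-1}\le\nu A^n$. The divisors $H$ and $A$ are ample, so the sequence $H^i\cdot A^{n-i}$ is log-concave by the Hodge index inequalities [L, §1.6]. This gives (1). $\square$

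The main estimate is the following.

**Lemma 2.** *Let $D\equiv A$ be an effective $\mathbb Q$-divisor, and let $W$ be an irreducible subvariety of codimension $s\geq1$. Then $\operatorname{mult}_WD\le b_s$, where*

$$b_s=c_s\,\nu^{h_s}A^n,\qquad c_s=4^{s-1}s!\,.$$

*Proof.* Note that $1\le b_1\le b_2\le\cdots$. Write $k=\operatorname{mult}_WD$, and use induction on $s$. If $s=1$, then

$$k\le k\,(W\cdot A^{n-1})\le D\cdot A^{n-1}=b_1 .$$

Let $s\ge2$. Since $4s\,b_{s-1}\le b_s$, we may assume that

$$k\ge4s\,b_{s-1}.\tag{2}$$

For $1\le i\le s-1$ put $t_i=1/(2b_i)$. Let $\Lambda_i\subset|H|$ be the linear system defined by the sections of $\mathcal O_X(H)\otimes\mathcal J(t_iD)$. It has two properties.

First, *the base locus of $\Lambda_i$ has codimension at least $i+1$.* By Lemma 1 and (a), this base locus lies in the closed set

$$\{x\in X:\operatorname{mult}_xD\ge2b_i\}.$$

By induction, $D$ has multiplicity at most $b_i$ along every subvariety of codimension at most $i$. So this closed set contains no such subvariety.

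Second, *every member of $\Lambda_i$ has multiplicity at least $k/(4b_i)$ along $W$.* Indeed $t_ik\ge2s$ by (2), so by (b) the multiplicity is at least

$$\lfloor t_ik\rfloor-s+1\ \ge\ t_ik-s\ \ge\ \frac{t_ik}2=\frac k{4b_i}.$$

Now choose $G_1\in\Lambda_1,\dots,G_{s-1}\in\Lambda_{s-1}$ successively and generally. Suppose that $\operatorname{Supp}D\cap G_1\cap\dots\cap G_{i-1}$ has pure codimension $i$. By the first property, none of its components lies in the base locus of $\Lambda_i$, so none lies in $G_i$. It follows that $D,G_1,\dots,G_{s-1}$ intersect properly.

Their product is an effective $\mathbb Q$-cycle of codimension $s$, and $W$ is one of its components. The coefficient of $W$ is at least the product of the multiplicities of the $s$ divisors along $W$ [Fu, §12.4]. Intersecting with $A^{n-s}$, and using $A^{n-s}\cdot W\ge1$ and (1), we obtain

$$k\prod_{i=1}^{s-1}\frac k{4b_i}\ \le\ H^{s-1}\cdot A^{n-s+1}\ \le\ \nu^{s-1}A^n.\tag{3}$$

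The numbers $h_s$ satisfy $(s+1)h_{s+1}-s\,h_s=h_s+1$, and hence

$$s\,h_s=(s-1)+h_1+\dots+h_{s-1}.\tag{4}$$

Since $c_i\le c_{s-1}$ for $i\le s-1$, formulas (3) and (4) give

$$k^s\le(4c_{s-1})^{s-1}\,\nu^{s h_s}(A^n)^s\le b_s^{\,s}.\qquad\square$$

## §2. Proof of the theorems

We need Siu's criterion for a difference of divisors to be big [S1], [L, 2.2.15]: if $F$ and $E$ are nef $\mathbb Q$-divisors with

$$F^n>n\,F^{n-1}\cdot E,\tag{5}$$

then $F-E$ is big.

*Proof of the inequality in Theorem 1.* Let $t>n(D\cdot A^{n-1})/A^n$ be rational. By (5) there is an effective $\mathbb Q$-divisor $D'\equiv tA-D$. Lemma 2, applied to $(D+D')/t$, gives $\operatorname{mult}_WD\le t\,b_s$. Letting $t$ decrease, we find

$$\operatorname{mult}_WD\le n\,4^{s-1}s!\,(2n^3\mu)^{h_s}\,(D\cdot A^{n-1}).\qquad\square$$

Optimality is proved in §3.

Let $\alpha(X,A)$ be the infimum of the log canonical thresholds of the effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}A$. At a point $x$ of the support of $D$, properties (a) and (b) give

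$$\frac1{\operatorname{mult}_xD}\le\operatorname{lct}_x(D)\le\frac n{\operatorname{mult}_xD}.$$

So Theorem 1 for $s=n$ has the following consequence.

**Corollary.** *One has*

$$\alpha(X,A)\ge\frac1{C_n\,\mu^{h_n}A^n},$$

*and this is optimal up to the value of $C_n$.*

We prove Theorem 2 for jets of any order. A divisor $L$ is *$\kappa$-jet ample* in the sense of Beltrametti and Sommese [BS] if the map

$$H^0(X,\mathcal O_X(L))\longrightarrow H^0\bigl(X,\mathcal O_X(L)\otimes\mathcal O_X/\mathfrak m_{x_1}^{\kappa_1}\cdots\mathfrak m_{x_r}^{\kappa_r}\bigr)$$

is surjective for all distinct points $x_i$ and all positive integers $\kappa_i$ with $\sum\kappa_i=\kappa+1$. The case $\kappa=1$ is very ampleness.

**Theorem 2\*.** *The divisor $K_X+mA$ is $\kappa$-jet ample if*

$$m\ge C_n(\kappa+1)^n\bigl(\mu^{1+h_{n-1}}A^n\bigr)^{n-1}.$$

*Explicitly, put $q=\lfloor4n\mu\,b_{n-1}\rfloor+1$, with $b_{n-1}$ as in Lemma 2. Then it suffices that*

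$$m\ge2+\bigl(3n(\kappa+1)\bigr)^nq^{\,n-1}.\tag{6}$$

The proof uses a theorem of Demailly [D2]: for every integer $\ell\ge0$, the divisor

$$2K_X+m_\ell A,\qquad m_\ell=2+\binom{3n+2\ell-1}n,$$

generates $\ell$-jets at every point of $X$. We take a small fraction of this divisor and cancel its canonical part against an effective divisor, whose singularities are controlled by Lemma 2.

*Proof.* Fix the points $x_i$ and the integers $\kappa_i$.

The divisor $E=K_X+(n+2)A$ is ample, and $F=2n\mu A$ satisfies (5). So there is an effective $\mathbb Q$-divisor

$$\Delta\equiv2n\mu A-K_X-(n+2)A .$$

Add to $\Delta$ an effective $\mathbb Q$-divisor in the class of $E$, divide by $2n\mu$, and apply Lemma 2. For every irreducible curve $C\subset X$ this gives

$$\operatorname{mult}_C\Bigl(\frac2q\Delta\Bigr)\le\frac{4n\mu\,b_{n-1}}q<1.\tag{7}$$

Put $\ell=n(\kappa+1)q$ and $G=2K_X+m_\ell A$. Let $f:X'\to X$ be the blow-up of the points $x_i$, with exceptional divisors $E_i$. Since $G$ generates $\ell$-jets everywhere, it is nef and its Seshadri constant at every point is at least $\ell$ [L, §5.1]. Thus $f^*G$ and all the divisors $f^*G-\ell E_i$ are nef. We have

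$$\sum_i(n+\kappa_i-1)\le n\sum_i\kappa_i=\ell/q,$$

so a convex combination shows that $\frac1qf^*G-\sum(n+\kappa_i-1)E_i$ is nef. For a small rational $\eta>0$ the divisor $f^*A-\eta\sum E_i$ is ample. Hence so is

$$R=f^*\Bigl(\frac1qG+A\Bigr)-\sum_i(n+\kappa_i-1+\eta)E_i .$$

For $p$ large and divisible, choose a smooth member $R_p\in|pR|$, and set

$$\Theta=\frac2q\Delta+\frac1pf_*R_p .$$

Then $\operatorname{mult}_{x_i}\Theta\ge n+\kappa_i-1$, so (b) gives

$$\mathcal J(\Theta)\subset\mathfrak m_{x_1}^{\kappa_1}\cdots\mathfrak m_{x_r}^{\kappa_r}.\tag{8}$$

The divisor $f_*R_p$ is smooth away from the $x_i$. By (7), if $p$ is large then $\Theta$ has multiplicity less than $1$ along every curve. The closed set where $\operatorname{mult}_x\Theta\ge1$ is therefore finite. By (a), the sheaf $\mathcal O_X/\mathcal J(\Theta)$ has finite support.

The canonical divisor cancels in the class of $\Theta$. Indeed $\Theta\equiv cA$, where

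$$c=1+\frac{4n\mu-2(n+2)+m_\ell}q<2+\frac{m_\ell}q .$$

As $\ell\ge3n$ and $n\ge2$, we have $m_\ell\le(3\ell)^n$. So (6) implies $m>c$, and (c) gives

$$H^1\bigl(X,\mathcal O_X(K_X+mA)\otimes\mathcal J(\Theta)\bigr)=0 .$$

Hence the sections of $K_X+mA$ restrict onto the sections over the finite scheme defined by $\mathcal J(\Theta)$. By (8) they generate the required jets.

Finally $q\le5n\mu\,b_{n-1}\le C_n\,\mu^{1+h_{n-1}}A^n$, which gives the first form of the bound. $\square$

## §3. The example

We build the example one dimension at a time. Each step is a family of curves with a section. The total space is smooth, but at one point the projection vanishes to high order. The fibres are deformations of a monomial curve, compactified by one point in the manner of Pinkham [P]. The use of a very singular fibre of degree one goes back to Miranda's examples of small Seshadri constants [L, 5.2.1].

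**Lemma 3.** *Let $Y$ be a smooth projective variety of dimension $r\ge1$, let $L$ be an ample divisor on $Y$, and let $y\in Y$. Let $j\ge2$ be an integer such that $mL$ is very ample for all $m\ge j^{r+1}$. Then there are a smooth projective variety $Y'$ of dimension $r+1$, a morphism $\pi:Y'\to Y$ with a section $\Sigma$, and a point $y'$ over $y$, with the following properties.*

1. *$\mathfrak m_y\cdot\mathcal O_{Y',y'}\subset\mathfrak m_{y'}^{\,j}$.*
2. *The divisor $L'=\Sigma+2\pi^*L$ is ample, and $(L')^{r+1}=(2^{r+1}-1)L^r$.*
3. *If $\tau L-K_Y$ is nef and $\tau'\ge\max\{\tau+1,\ r(j+1)^{r+1}\}$, then $\tau'L'-K_{Y'}$ is nef.*

*Proof.* Put

$$w_i=j^{r-i}(j+1)^i\quad(0\le i\le r),\qquad e_i=(j+1)w_{i-1}=j\,w_i\quad(1\le i\le r).$$

The $w_i$ have greatest common divisor $1$, and $j^{r+1}\le e_i\le(j+1)^{r+1}$.

Let $P\to Y$ be the bundle with fibre $\mathbb P(1,w_0,\dots,w_r)$ that compactifies the total space of $\bigoplus_i\mathcal O_Y(w_iL)$. Its homogeneous coordinates are $z$, of weight $1$, and $u_i$, of weight $w_i$ and with values in $\mathcal O_Y(w_iL)$. Choose general sections $g_i\in H^0(Y,\mathcal O_Y(e_iL)\otimes\mathfrak m_y)$, and define $Y'\subset P$ by

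$$u_{i-1}^{\,j+1}-u_i^{\,j}=g_i\,z^{e_i}\qquad(1\le i\le r).\tag{9}$$

Let $\pi$ be the projection to $Y$, and let $\Sigma=Y'\cap\{z=0\}$.

*Smoothness along $\Sigma$.* At a point of $\Sigma$, equations (9) force all the $u_i$ to be nonzero. Consider the monomials $\chi_i=u_{i-1}^{j+1}/u_i^j$. The maximal minors of their exponent matrix are $\pm w_0,\dots,\pm w_r$, which have no common factor. So the $\chi_i$ form a basis of the group of Laurent monomials of weight zero in the $u_i$.

Let $\zeta$ be the quotient of $z$ by a Laurent monomial of weight one in the $u_i$. Locally over $Y$, the functions $\chi_1,\dots,\chi_r,\zeta$ identify the open set $\{u_0\cdots u_r\ne0\}$ of $P$ with $Y\times(\mathbb C^*)^r\times\mathbb C$. There (9) reads

$$\chi_i=1+(\text{unit})\cdot g_i\,\zeta^{e_i}\qquad(1\le i\le r).$$

Hence $\pi$ is smooth of relative dimension one along $\Sigma$, with relative coordinate $\zeta$, and $\Sigma$ is a section.

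*Smoothness away from $\Sigma$.* Here we set $z=1$. The divisors $e_iL$ are very ample, so their sections vanishing at $y$ generate them on $Y\setminus\{y\}$. By Bertini's theorem, $Y'\setminus\Sigma$ is smooth of dimension $r+1$ over $Y\setminus\{y\}$.

Very ampleness also shows that $g_1,\dots,g_r$ are local coordinates at $y$, after trivializing $L$. So (9) shows that $Y'\setminus\Sigma$ is smooth along the fibre over $y$, with $u_0,\dots,u_r$ as local coordinates. Let $y'$ be the point of this fibre where all the $u_i$ vanish. Then

$$\pi^*g_i=u_{i-1}^{j+1}-u_i^j\in\mathfrak m_{y'}^{\,j},$$

which proves assertion 1.

The divisor $\Sigma$ is $\pi$-ample. Every component of $Y'$ has fibres of positive dimension over $Y$, and so meets $\Sigma$. As $\Sigma$ is connected and $Y'$ is smooth, $Y'$ is irreducible.

*The polarization.* Put $N=\Sigma+\pi^*L$, so that $u_i$ is a section of $w_iN$. Since $u_0$ has no zero on $\Sigma$, the restriction $N|_\Sigma$ is numerically trivial. On a curve not contained in $\Sigma$, both $\Sigma$ and $\pi^*L$ have nonnegative degree. So $N$ is nef. It is also $\pi$-ample, and therefore $L'=N+\pi^*L$ is ample.

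From $N|_\Sigma\equiv0$ we get $N^2\equiv N\cdot\pi^*L$. Thus

$$N^i\cdot(\pi^*L)^{r+1-i}=N\cdot(\pi^*L)^r=L^r\qquad(1\le i\le r+1).$$

Expanding $(N+\pi^*L)^{r+1}$ gives assertion 2.

*The canonical divisor.* The variety $Y'$ lies in the smooth locus of $P$. On that locus $-K_{P/Y}$ is the sum of the coordinate divisors, and the equations (9) are sections of the line bundles that restrict to $e_iN$. Put $\gamma=\sum e_i-\sum w_i$. By adjunction,

$$K_{Y'}=\pi^*K_Y+\gamma N-\Sigma=\pi^*(K_Y+L)+(\gamma-1)N .$$

Consequently

$$\tau'L'-K_{Y'}=(\tau'-\gamma+1)N+\pi^*\bigl((\tau'-1)L-K_Y\bigr).$$

Since $\gamma\le r(j+1)^{r+1}$, assertion 3 follows. $\square$

**Example.** *For every $n\ge2$, every integer $d\ge1$ and every real number $M\ge1$, there are a smooth projective $n$-fold $X$, an ample divisor $A$, a divisor $D\in|A|$ and a point $x\in X$ such that*

$$d\le A^n\le C_n\,d,\qquad\mu(X,A)\le C_nM,\qquad\operatorname{mult}_xD\ge d\,M^{h_n}.$$

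*Proof.* For $r=1,\dots,n$ we construct a smooth projective $r$-fold $X_r$, an effective ample divisor $A_r$, a point $x_r$, and a number $\tau_r\ge M$ such that $\tau_rA_r-K_{X_r}$ is nef. Start with $X_1=\mathbb P^1$, any point $x_1$, the divisor $A_1=d\,x_1$, and $\tau_1=M$.

Suppose that these data are given in dimension $r$. The divisor $B_r=K_{X_r}+(r^2+2)A_r$ is ample and free by [AS]. So the sum of $K_{X_r}+(r+2)B_r$ and any nef divisor is very ample [L, 1.8.23]. It follows that $mA_r$ is very ample for all $m\ge(r+3)(\tau_r+r^2+2)$. We may therefore apply Lemma 3 to $(X_r,A_r,x_r)$ with

$$j=j_r=\Bigl\lceil\bigl((r+3)(\tau_r+r^2+2)\bigr)^{1/(r+1)}\Bigr\rceil .$$

Let $X_{r+1}$ and $x_{r+1}$ be the resulting variety and point, and put

$$A_{r+1}=\Sigma+2\pi^*A_r,\qquad\tau_{r+1}=r(j_r+1)^{r+1}.$$

Then

$$\tau_r+1\le\tau_{r+1}\le3^{r+1}r(r+3)(r^2+3)\,\tau_r ,$$

and $\tau_{r+1}A_{r+1}-K_{X_{r+1}}$ is nef by assertion 3. By assertion 1,

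$$\operatorname{mult}_{x_{r+1}}A_{r+1}\ge j_r\operatorname{mult}_{x_r}A_r\ge M^{1/(r+1)}\operatorname{mult}_{x_r}A_r .$$

Take $X=X_n$, $A=D=A_n$ and $x=x_n$. Then

$$A^n=d\prod_{r=2}^n(2^r-1),\qquad\mu\le\tau_n+n+2\le C_nM,\qquad\operatorname{mult}_xD\ge d\,M^{h_n}.\qquad\square$$

In these examples $\operatorname{mult}_xD\ge C_n^{-1}\mu^{h_n}(D\cdot A^{n-1})$, and Lemma 2 forces $\mu\ge M/C_n$. So the bound of Theorem 1 for $s=n$ is attained up to a constant, with $A^n$ and $\mu$ of independently prescribed orders of magnitude.

For $1\le s<n$, take $X=X_s\times\mathbb P^{n-s}$ and $W=\{x_s\}\times\mathbb P^{n-s}$. Let $A=D$ be the sum of the pullbacks of $A_s$ and of a hyperplane. Then $A^n=\binom nsA_s^s\le C_nd$. The divisor $\tau_sA-K_X$ is nef, so $\mu\le C_nM$. Finally $\operatorname{mult}_WD\ge d\,M^{h_s}$. This completes the proof of Theorem 1.

**Remark.** In the examples $C_nM\,A-K_X$ is nef. So the exponents $h_s$ cannot be lowered even if the hypothesis on the single number $K_X\cdot A^{n-1}$ is replaced by the much stronger one that $\mu A-K_X$ be nef. I make no claim of optimality for Theorem 2, where Fujita's conjecture predicts a bound independent of $A^n$ and $\mu$.
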